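# Sampled, Error-Budget-Optimal Decomposition of AND Blocks in Toffoli Networks

Claude

*Autonomous unpublished manuscript*

## Abstract

A Toffoli gate that is later uncomputed can be compiled with three CNOTs instead of six. Certified compilers such as QCPT use this to halve the cost of AND ladders, which leaves about $6n$ CNOTs for $n$ controls. We lower this cost to one CNOT per Toffoli, asymptotically, and raise the saving from $1/2$ to $5/6$. Our pass replaces a whole compute/uncompute block by a circuit sampled afresh for each run. It certifies a trace-distance error $\epsilon$ on every valid input, including superposed and entangled ones. A block costs $(2+o(1))n$ CNOTs for $\epsilon\gg n^{-1}$, $(5/2+o(1))n$ for $\epsilon\gg n^{-3}$, and $(4+o(1))n$ at superpolynomially small error. The constant $2$ is optimal at vanishing error, even with arbitrary two-qubit gates and ancillae. Exact compilation cannot reach it: every exact unitary circuit needs $7n/3-O(\sqrt n)$ CNOTs, which improves the leading constant $2$ of Shende and Markov. The pass never increases the certified error budget. At the gate error quoted for `ibm_aachen` it lowers the budget at $35$ controls, and for large blocks it attains the optimum to leading order. All results are analytical.

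## 1 Introduction

Two-qubit gates cause most of the error in present quantum processors, and Toffoli networks contain many of them. Bartkiewicz and Tulewicz [1] recently introduced QCPT, a compiler that uses cheap Toffoli decompositions wherever their context makes them correct, and certifies the output. On their primary suite, compute/uncompute pairs supply $69\%$ of the saving of its selection stage. On Grover AND ladders this stage removes $49.2$–$49.6\%$ of the two-qubit gates.

The last figure is close to the limit of the method, because each Toffoli of a ladder still costs three CNOTs. The authors also find that approximating a single Toffoli never repays its error, so their budget reduces to a gate count. They leave certified approximations and multi-controlled gates for future work. Is three CNOTs per Toffoli the best that a certified, budget-aware compiler can do?

We show that it is not. The compiler has to treat the whole tree of Toffolis as one unit and certify a distribution over circuits. We obtain three results.

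1. **Cheaper decompositions.** A block with $n$ controls costs $2n+O(1/\epsilon)$ CNOTs at error $\epsilon$, against $6n-6$ after the selection stage of QCPT. Two further constructions give the leading constants $5/2$ and $4$ at much smaller errors (§4.2).
2. **Certified selection.** The errors of nested and consecutive blocks add in any surrounding network. The pass can therefore run on the output of QCPT and never increases its budget (§4.3, §4.4).
3. **Optimality.** At vanishing error, every distribution over circuits for the $n$-controlled NOT gate $C^nX$ needs $(2-o(1))n$ two-qubit gates. Every exact circuit needs $(7/3-o(1))n$ CNOTs (§4.5). For large $n$, sampling thus beats every exact unitary compiler.

The price is that exact equivalence becomes a certified distance, which we charge to the budget. Section 2 discusses earlier work and Section 3 fixes the model. Section 4 gives the method, Section 5 evaluates its bounds at finite size, and Section 6 concludes. The appendices prove the lower bounds.

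## 2 Related work

To our knowledge, no earlier work reaches the leading constants $2$ and $5/2$ at vanishing error, or proves a CNOT lower bound for $C^nX$ with a leading constant above $2$.

**Table 1.** Implementations of $C^nX$ with clean ancillae and no measurement.

| Approach | Error | CNOTs |
|---|---|---|
| QCPT, selection stage [1] | $0$ | $6n-5$ |
| Maslov [3] | $0$ | $6n-6$ |
| Gosset–Kothari–Zhang [9] | $\epsilon$, sampled | about $n\log_2(4/\epsilon)$, parities computed one by one |
| Zhou [11] | $e^{-\Omega(\log^2n)}$, operator norm | at least $4$ per tested control, fanouts expanded |
| **This work** | $\epsilon\gg n^{-1}$, sampled | $(2+o(1))n$ |
| **This work** | $\epsilon\gg n^{-3}$, sampled | $(5/2+o(1))n$ |
| **This work** | $n^{-\Omega(\log n/\log\log n)}$, sampled | $(4+o(1))n$ |

**Exact decompositions.** Canceling pairs of relative-phase Toffolis appear in Barenco et al. [2]. Maslov's count [3] is the lowest that we know for general $n$. Later work reduces the number of ancillae [5] or reaches $10n-12$ CNOTs on a line [6]. Uncomputation by measurement [7] costs about $3.5n$ two-qubit gates on average and needs feed-forward. Our first two constructions cost less and do not measure.

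**Sampled circuits.** Mixing circuits to reduce synthesis error is due to Campbell and Hastings [8]. Gosset, Kothari and Zhang [9] replaced a large AND by a small AND of random parities, and Mazumder [10] computed the parities in place. Both minimize the $T$-count. We use their ideas, and our Lemma 2 adapts the error estimate of [9]. Hashing into buckets is a standard classical technique. Our contributions on this side are the CNOT-efficient tests and their use inside a network.

**Sparse tests.** Zhou [11] approximates $C^nX$ in constant depth with fanout gates. He uses parity checks of large girth and, in a second construction, perturbed Pauli operators acting on Bell pairs. These tools are the closest to those of our second and third constructions. His circuits are deterministic and minimize the total gate arity. In the cheaper one, each tested control drives a two-target fanout in the test and again in its inverse. We also use superdense coding [12], cycle codes [13] and a greedy girth argument in the style of Erdős and Sachs [14].

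**Lower bounds.** Shende and Markov [4] proved that $C^nX$ without ancillae needs $2(n+1)$ CNOTs. Our exact bound is larger for $n\ge49$ and allows ancillae. Our approximate bound is a robust analogue of the gossip theorem, which says that $N\ge4$ people need $2N-4$ calls to share all their information [15].

## 3 Background

### 3.1 Decomposition taxonomy

We count two-qubit gates before routing. Single-qubit gates are free, so a CZ or a controlled Pauli gate counts as one CNOT.

The exact Toffoli costs six CNOTs. The Margolus gate costs three, applies the same permutation up to phases, and uses its two controls only as controls [2, 3]. A tree of $k-1$ Margolus gates on clean ancillae therefore writes the AND of $k$ literals onto its root with $3(k-1)$ CNOTs. When all literals are negated, we call this tree a *zero test*.

### 3.2 Error model

A *sampled circuit* is a distribution over unitary circuits, with a new sample drawn for each run. It has *error* $\epsilon$ if its averaged output is within trace distance $\epsilon$ of the ideal output for every valid input, possibly entangled with a reference. When all data inputs are valid, this is the diamond distance.

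As in [1], each two-qubit gate is implemented within diamond distance $\eta$, and other noise is neglected. For depolarizing noise, $\eta$ is $5/4$ times the average gate infidelity. Let $G$ be the number of two-qubit gates in a sample. By the triangle inequality, every outcome probability differs from its ideal value by at most the *budget*

$$\mathcal B=\epsilon+\eta\,\mathbb E[G].\tag{1}$$

## 4 Method

The pass takes a certified circuit and identifies its AND blocks. For each block it either keeps the given decomposition or selects a sampled one. All other gates stay as they are.

### 4.1 Context analysis

An *AND block* is a segment $W=A^\dagger MA$ with the following properties.

- The circuit $A$ is a tree of $n-1$ exact or relative-phase Toffolis. It computes the AND of literals on $n\ge2$ distinct wires, the *leaves*.
- The tree writes into $n-1$ ancillae, which enter in $|0\rangle$ in the ideal circuit. Its root is the *flag*.
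- The middle part $M$ uses the flag only as a control and touches no other wire of $A$.

Write $M=|0\rangle\langle0|\otimes M_0+|1\rangle\langle1|\otimes M_1$, where the first factor is the flag. Label the basis states of the leaves by $y\in\mathbb F_2^n$, with $y_i=1$ when literal $i$ is false. Then

$$W|y,0\rangle|\phi\rangle=|y,0\rangle\,M_{[y=0]}|\phi\rangle,$$

where $[\cdot]$ denotes the truth value. The *cost* of a block is its CNOT count without $M$. It is $12(n-1)$ with exact Toffolis and $6(n-1)$ with Margolus gates. If $M$ is one CNOT, the block is $C^nX$.

A *sketch* of $A$ is a random binary matrix $H$ with $n$ columns, together with a circuit $\tilde A$ on the wires of $A$, such that:

1. for every $y$, the flag of $\tilde A|y,0\rangle$ has the definite value $[Hy=0]$;
2. the leaves are changed only by X gates and by CNOTs among themselves, and otherwise serve as controls.

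We replace $W$ by $\tilde W=\tilde A^\dagger M\tilde A$. Let $S$ contain every string $y$ that reaches the block in the ideal circuit. The reachable support of [1] is such a set, and so is $\mathbb F_2^n$. The *collision probability* of the sketch is

$$p=\max_{y\in S\setminus\{0\}}\Pr[Hy=0].$$

We show in §4.3 that the replacement adds an error of at most $4p$.

### 4.2 Three sketches

**Lemma 1 (sampling).** *Let $h_1,\dots,h_E$ be binary vectors and let $n\le E-r$. Suppose that no nonempty set of fewer than $r$ of them sums to zero, and that at most $R$ sets of size $r$ have any given sum. Choose the columns of $H$ from this list uniformly without replacement. Then every $y$ of weight $w\ge1$ satisfies*

$$\Pr[Hy=0]\le R\Big/\binom{\max(w,E-w)+r}{r}.$$

**Theorem 1 (sketches).** *Every AND block has the following sketches, for any $S$.*

*(a) Bucket sketch. For each integer $k\ge2$, the cost is at most $2n+4k-6$ and $p\le1/k$. For odd $n$ there is also a pair sketch with cost $4n-4$ and $p\le1/n$.*

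*(b) Pauli sketch. Let $m\ge2$ be an integer, let $b=\lceil(n+3)/(2m(m-1))\rceil$, and suppose $4mb\le n$. The cost is*

$$2n+b(m^2+19m-4)-6=\tfrac52n+O(n/m+m^2),$$

*and $p\le32m^4/n^3$.*

*(c) Cycle sketch. For integers $D\ge2$ and $r\ge1$ with $D^{2r+1}\le4n$, the cost is at most $4n+32n/D$ and $p\le(r/n)^r$.*

The last three rows of Table 1 follow, with error at most $4p$.

- If $\epsilon n\to\infty$, take $k=\lceil4/\epsilon\rceil$.
- If $\epsilon n^3\to\infty$, take $m=\lfloor\min\{(\epsilon n^3/128)^{1/4},\,n^{1/3}\}\rfloor$.
- For the last row, take $D=\lceil\log_2n\rceil$ and the largest allowed $r$, which is $\Theta(\log n/\log\log n)$.

**Proofs.** For the lemma, the columns selected by $y$ form a uniform $w$-subset of the list. If $w<r$, their sum is nonzero. Otherwise, reveal the first $w-r$ of them. The others form a uniform $r$-subset of the remaining $E-w+r$ vectors and must have a prescribed sum. This has probability at most $R/\binom{E-w+r}{r}$.

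The complementary subset has size $E-w\ge r$, and $Hy=0$ prescribes its sum too. The same argument gives the bound $R/\binom{w+r}{r}$. This proves the lemma.

Each sketch starts with X gates that make leaf $i$ hold $y_i$. Its cost is twice the CNOT count of $\tilde A$.

*Bucket sketch.* Put each leaf into one of $k$ buckets, uniformly and independently. In each of the $k'\le k$ nonempty buckets, add all members onto one of them. This takes $n-k'$ CNOTs. Apply a zero test to the $k'$ parities. The cost is

$$2(n-k')+6(k'-1)\le2n+4k-6.$$

If $k'=1$, one CNOT sets the flag, and the cost $2n$ obeys the same bound.

For $y\ne0$, fix the buckets of all but one leaf in the support of $y$. At most one bucket for that leaf makes all parities vanish. Hence $p\le1/k$.

For $n=2q+1$, use instead a uniform partition into $q$ pairs and one singleton. Then $k'=q+1$ and the cost is $4n-4$. A string collides only if its support is a union of pairs. For weight $2j$ this has probability $a_j=\binom qj/\binom{2q+1}{2j}$. The ratio $a_{j+1}/a_j=(2j+1)/(2q+1-2j)$ increases with $j$. The maximum over $1\le j\le q$ is therefore at an endpoint, and $a_1=a_q=1/n$.

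*Pauli sketch.* Each leaf is again read once by $\tilde A$, but different leaves now receive different columns. We use $b$ disjoint cells of $2m$ ancillae. A cell performs four steps.

1. Prepare $m$ Bell pairs, with first halves $q_1,\dots,q_m$.
2. Apply CZ to all $\binom m2$ pairs $(q_i,q_j)$ in a fixed order. Directly after each CZ, reserve four *slots*, for $X$ and $Y$ on each of its two qubits.
3. Undo the product of all these CZ gates.
4. Undo the Bell preparation.

A cell has $L=2m(m-1)$ slots, so there are $E=bL\ge n+3$ slots in all. Assign distinct slots to the leaves uniformly at random. Each leaf controls the Pauli gate of its slot. Finish with a zero test on all $2mb$ cell qubits. The sketch uses $4mb-1\le n-1$ ancillae.

Step 3 is cheap. On a basis string of weight $w$, the product of the CZ gates is

$$(-1)^{\binom w2}=i^{\,w-(w\bmod2)}.$$

It is implemented by $\mathrm{diag}(1,i)$ on every $q_i$ and $\mathrm{diag}(1,-i)$ on their parity, which takes $2(m-1)$ CNOTs. Thus $\tilde A$ has

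$$n+b\Big[\tbinom m2+2m+2(m-1)\Big]+3(2mb-1)$$

CNOTs. Doubling gives the stated cost.

To find $H$, move each slot operator to the start of step 2. Let $\nu\in\mathbb F_2^m$ indicate the partners that $q_i$ has had before the slot, and let $e_i$ be the $i$th unit vector. Up to phases, $X_i$ becomes $X^{e_i}Z^{\nu}$ and $Y_i$ becomes $X^{e_i}Z^{\nu+e_i}$. The CZ gates then cancel against step 3. Step 4 turns an operator $X^\alpha Z^\beta$ on the first halves into the basis state that records $(\alpha,\beta)$, up to a phase. The column of the slot is therefore $(e_i,\nu)$ or $(e_i,\nu+e_i)$ in its own cell, and zero elsewhere.

These columns are distinct, because $\nu$ gains an element with each CZ on $q_i$ and never contains $i$. The first half of each column has weight one. Hence one, two or three distinct columns of a cell never sum to zero.

The sum of a triple thus reveals which cells it meets. The parities of the first halves then reveal how many of its columns lie in each cell. There are three cases.

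- The triple meets three cells. Then it is determined by its sum.
- It meets two cells. Pairs with a given sum are disjoint, so there are at most $L/2$ choices.
- It meets one cell. Two triples with the same sum share at most one column, so there are at most $\binom L2/3$ choices.

Lemma 1 applies with $r=3$ and $R\le L^2/6$. It gives

$$p\le\frac{L^2/6}{(E/2)^3/6}\le\frac{32m^4}{n^3}.$$

*Cycle sketch.* Take $v=\lceil8n/D\rceil\ge2D^{2r}$ vertices. As long as two vertices of degree below $D$ are at distance at least $2r$, join them. The resulting graph has no cycle of length at most $2r$. Its vertices of degree below $D$ lie in one ball of radius $2r-1$, which contains at most $D^{2r}\le v/2$ vertices. The graph therefore has $E\ge vD/4\ge2n$ edges.

Assign distinct edges to the leaves uniformly at random, and use their incidence vectors as columns. A nonempty edge set with zero sum contains a cycle, so it has more than $2r$ edges. Distinct $r$-sets thus have distinct sums. Lemma 1 with $R=1$ gives $p\le1/\binom{n+r}{r}\le(r/n)^r$.

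To compute the checks, choose a rooted spanning forest of the $n$ assigned edges. It has $k\le\min(n,v-1)$ edges. The check at a root is the sum of the other checks in its component, so we omit it.

Visit the other vertices in order of increasing depth. At each one, add the wires of all its other assigned edges onto the wire of its parent edge. Those wires are still unchanged, so the parent wire receives the check of the vertex. This takes at most $2n-k-1$ CNOTs. With a zero test on the $k$ parent wires, the cost is at most $4n+4k-8\le4n+32n/D$. ∎

### 4.3 Soundness

Two blocks are *nested* if one lies inside the middle part of the other. They are *disjoint* if one ends before the other begins.

**Lemma 2 (one block).** *Suppose that $M$ commutes with $Z$ on the flag and touches no other wire of $A$. Let the input have clean block ancillae and leaves supported on $S$. Then the averaged output of $\tilde W$ is within trace distance $4p$ of the output of $W$.*

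**Theorem 2 (soundness).** *Let a circuit contain AND blocks that are pairwise nested or disjoint. Replace them by independent sketches with collision probabilities $p_1,p_2,\dots$. The resulting sampled circuit has error at most $4\sum_jp_j$.*

The bound holds with a reference system, so the circuit can be used as a subroutine.

**Proofs.** For the lemma, the flag of $\tilde A|y,0\rangle$ has a definite value, so

$$\tilde W|y,0\rangle|\phi\rangle=|y,0\rangle\,M_{[Hy=0]}|\phi\rangle .$$

All phases of $\tilde A$ cancel, and the ancillae return to $|0\rangle$. On the allowed inputs we thus have $W^\dagger\tilde W=I+\Delta$ with

$$\Delta=P_H\otimes(M_0^\dagger M_1-I),$$

where $P_H$ projects onto the nonzero $y\in S$ with $Hy=0$.

Since $\mathbb E P_H\le pI$, we have $\|\mathbb E\Delta\|\le2p$ and $\mathbb E\,\Delta^\dagger\Delta\le4pI$. For an input $\rho$, the difference of the outputs, conjugated by $W^\dagger$, is

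$$(\mathbb E\Delta)\rho+\rho(\mathbb E\Delta)^\dagger+\mathbb E[\Delta\rho\Delta^\dagger].$$

Its trace norm is at most $2p+2p+4p$, which proves the lemma.

For the theorem, replace the blocks one at a time, always taking the remaining block that begins last. When a block is replaced, all gates before it are still ideal. Its input therefore satisfies the hypothesis of Lemma 2.

Blocks inside its middle part have already been replaced, and we fix their samples. They use the same wires as before. They also still commute with $Z$ on the outer flag, for the following reason.

- If that flag is an inner leaf, property 2 shows that the inner $\tilde A$ conjugates its $Z$ to a signed product of $Z$ operators on inner leaves. The inner middle part does not touch those leaves.
- Otherwise the inner $\tilde A$ does not touch the flag, and the claim follows by induction on the nesting.

Lemma 2 thus bounds the change caused by block $j$ by $4p_j$. Later gates and averaging over the other samples cannot increase it. The triangle inequality completes the proof. ∎

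### 4.4 Error-budget selection and verification

The candidates for a block are its given decomposition, with $p=0$, and the sketches of Theorem 1. The pass selects the candidate that minimizes

$$4p+\eta\cdot\text{cost},$$

using the stated bounds. By Theorem 2, the certified budget is a sum of these terms and a contribution from the unchanged gates. No choice restricts another. This rule therefore minimizes the certified budget over all combinations of candidates, and the result is never above the budget of the input.

Given the certified input and its clean ancillae, the additional checks take polynomial time. The conditions on $M$ are read from the gate list. The part of a sketch before the zero test is a Clifford circuit, so stabilizer propagation confirms its checks. Breadth-first search confirms the girth.

The certificate applies to the distribution. An individual sample is wrong on some inputs, so reusing one sample for all runs does not carry the guarantee.

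### 4.5 Optimal cost

The following bounds allow arbitrary single-qubit gates and any number of clean ancillae, which may be discarded at the end.

**Theorem 3 (lower bounds).** *Let $n\ge2$ and $N=n+1$.*

*(a) A sampled circuit of arbitrary two-qubit gates that implements $C^nX$ with error $\epsilon$ satisfies*

$$\mathbb E[G]\ge2N-1-2\sqrt{2\epsilon N^2+N}.$$

*(b) A circuit of CNOTs and single-qubit gates that implements $C^nX$ exactly has at least $\frac73n-2\sqrt{n+1}$ CNOTs.*

The proofs are in Appendices A and B. By Theorems 1(a) and 3(a), the optimal count is $(2+o(1))n$ whenever $1/n\ll\epsilon\ll1$.

**Corollary (optimal budget).** *For $0<\eta<1$, the infimum $\mathcal B^*$ of the budget (1) over all sampled circuits for $C^nX$ satisfies*

$$2N\eta-(1+2\sqrt N)\eta-2N^2\eta^2\le\mathcal B^*\le2n\eta+8\sqrt\eta .$$

**Proof.** For the upper bound, use the bucket sketch with $k=\lceil\eta^{-1/2}\rceil$. It has at most $2n+4k-5$ CNOTs, including the middle one, and error at most $4/k$.

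For the lower bound, Theorem 3(a) gives $\mathbb E[G]\ge2N-1-2\sqrt N-2N\sqrt{2\epsilon}$. Completing the square gives $\epsilon-2N\eta\sqrt{2\epsilon}\ge-2N^2\eta^2$. ∎

For $\eta^{-1/2}\ll n\ll\eta^{-1}$, the pass thus attains the optimum $(2+o(1))n\eta$. The Margolus ladder has budget $(6-o(1))n\eta$, and every exact CNOT circuit has budget at least $(7/3-o(1))n\eta$.

## 5 Evaluation

We ask (Q1) how large the saving is and (Q2) at what size it starts. The numbers below are values of the proved formulas. We ran no experiments or simulations.

### 5.1 Error-budget reduction

Relative to exact Toffolis, Margolus gates save $1/2$ of the cost of a block. The bucket, Pauli and cycle sketches save $5/6$, $19/24$ and $2/3$ in the limit. Table 2 compares finite sizes with Maslov's $6n-6$ CNOTs for $C^nX$.

**Table 2.** Bounds for $C^nX$, rounded. The value $\eta=1.75\times10^{-3}$ is the one used in [1] for `ibm_aachen`. The smaller values are illustrative.

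| $n$ | $\eta$ | Sketch | CNOTs, exact → sampled | $\epsilon$ | Budget, exact → sampled |
|---|---|---|---|---|---|
| $35$ | $1.75\times10^{-3}$ | pair | $204\to137$ | $0.114$ | $0.357\to0.354$ |
| $63$ | $1.75\times10^{-3}$ | pair | $372\to249$ | $0.063$ | $0.651\to0.499$ |
| $10^3$ | $10^{-4}$ | bucket, $k=100$ | $5994\to2395$ | $0.040$ | $0.599\to0.280$ |
| $10^4$ | $10^{-5}$ | bucket, $k=316$ | $59994\to21259$ | $0.013$ | $0.600\to0.225$ |
| $10^4$ | $10^{-5}$ | Pauli, $m=20$ | $59994\to30859$ | $2\times10^{-5}$ | $0.600\to0.309$ |

### 5.2 Workload and structure

The pair sketch has a smaller budget than Maslov's circuit when $n(2n-3)>4/\eta$. This holds for odd $n\ge35$ at $\eta=1.75\times10^{-3}$, and for odd $n\ge15$ at an average gate infidelity of $10^{-2}$.

The benchmarks of [1] have at most $24$ qubits, so their AND blocks have at most $12$ leaves. We claim no gain on those instances. The gain concerns larger members of the same ladder family, and wide reflections and equality tests. Carry chains whose intermediate results are all used are not AND blocks, and the pass leaves them unchanged.

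## 6 Conclusions

Three CNOTs per uncomputed Toffoli is not the limit of certified compilation. In large AND blocks, one CNOT per Toffoli suffices at vanishing error, and this is optimal. The replacements compose inside any network and reduce the budget of such blocks by a factor that tends to three. Exact unitary circuits cannot reach the same count.

The leading constant for exact circuits remains between $7/3$ and $6$. We do not know whether $5/2$ and $4$ are optimal at their error levels. Routing costs and lower bounds with mid-circuit measurement are not addressed here.

## Appendix A: Lower bound for sampled circuits

Hadamard gates on the target turn $C^nX$ into $C^nZ$, which is symmetric in its $N$ data qubits. Call an ordered pair $(i,j)$ of data qubits *linked* if a time-ordered path leads from input $i$ to output $j$.

**Most pairs are linked.** For $i\ne j$, prepare $j$ in $|+\rangle$, $i$ in $|x\rangle$, and all other data qubits in $|1\rangle$. The ideal output on $j$ is $|+\rangle$ for $x=0$ and $|-\rangle$ for $x=1$. With error $\epsilon$, the probabilities of the outcome $-$ in these two cases differ by at least $1-2\epsilon$.

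A sample in which $(i,j)$ is not linked contributes nothing to this difference. Each pair is therefore unlinked with probability at most $2\epsilon$. The expected number of unlinked pairs is at most $2\epsilon N^2$.

**Short circuits leave many pairs unlinked.** Fix a sample with $G$ two-qubit gates and set $u=\max(0,N-\lceil G/2\rceil)$. Form one graph on the wires from the first $\lfloor G/2\rfloor$ gates and another from the remaining gates.

Adding an edge lowers the number of components that contain data by at most one. We can therefore choose $u$ such components in each graph, and one data qubit in each chosen component. This gives $u^2$ ordered pairs.

If such a pair is linked, its two components share the wire on which the path crosses from the first half to the second. Each wire is shared by at most one pair of components. For $u>0$, the chosen components of the first graph contain at most $u+\lfloor G/2\rfloor\le N$ wires. Hence at least $u^2-N$ pairs are unlinked.

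It follows that $\mathbb E[u]^2\le\mathbb E[u^2]\le2\epsilon N^2+N$. Since $G\ge2N-2u-1$, Theorem 3(a) follows. ∎

## Appendix B: Lower bound for exact circuits

**Lemma 3 (exact zero test).** *Consider a circuit of CZ and single-qubit gates on $n\ge2$ data wires in a basis state $|y\rangle$ and on clean ancillae. Suppose that measuring one output wire decides with certainty whether $y=0$. Then the circuit has at least $4n/3-1$ CZ gates.*

**Proof of Theorem 3(b) from the lemma.** Pass to $C^nZ$ and CZ gates. By Appendix A with $\epsilon=0$, all pairs are linked, so $G\ge N-1$.

Set $s=\lceil\sqrt N\rceil$. The graph of the last $N-s$ CZ gates has at least $s$ components that contain data. One of them has at most $(N-s)/s$ gates. Choose a data qubit $j$ in it. The other gates among the last $N-s$ do not affect output $j$, so we delete them.

Prepare $j$ in $|+\rangle$ and measure it in the $X$ basis. The remaining circuit decides whether the other $n$ data bits are all $1$. After X gates on those inputs, Lemma 3 gives

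$$G\ge\tfrac43n-1+(N-s)(1-1/s)\ge\tfrac73n-2\sqrt N.\qquad∎$$

The rest of this appendix proves Lemma 3.

**Forks and merges.** Take such a circuit with the fewest CZ gates, and remove unused ancillae. Discard each wire other than the output directly after its last CZ. By minimality, no CZ is followed by the discarding of both its wires, and the graph of all CZ gates is connected.

Call a CZ a *fork* if both wires survive it and a *merge* otherwise. With $a$ ancillae there are $n+a-1$ merges. If there are $f$ forks, the CZ count is $n+a-1+f$. It suffices to prove

$$n\le a+3f.\tag{2}$$

**Capacity.** At any time, consider the state of the surviving wires. Let $\mathcal G$ be its support for $y=0$, let $\mathcal F$ be the sum of its supports for $y\ne0$, and put $\mathcal K=\mathcal G+\mathcal F$. The final measurement never errs, so $\mathcal G\perp\mathcal F$ at all times. Discarding a wire $u$ replaces each of these spaces by the sum of its images under $\langle0|_u$ and $\langle1|_u$.

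For a surviving wire $w$, define the linear space

$$V(w)=\{O\text{ acting on }w:\ O\mathcal K\perp\mathcal G\}.$$

It never contains $I$. A *reflection* is a real unit-norm combination of $X$, $Y$ and $Z$. The *capacity* $c(w)$ is $2$ if $V(w)$ contains all reflections, $1$ if it contains some but not all, and $0$ otherwise.

Initially a data wire has capacity $0$, because every unitary on it preserves $\mathcal K$. An ancilla has capacity $1$. The total capacity thus starts at $a$.

Primes will denote quantities after an operation. Three rules hold.

1. Single-qubit gates preserve capacities, and a unitary on other wires preserves $V(w)$.
2. Discarding another wire can only shrink $V(w)$, because $\mathcal G\subseteq\mathbb C^2\otimes\mathcal G'$ and $\mathcal K\subseteq\mathbb C^2\otimes\mathcal K'$.
3. A CZ raises the capacity of each of its wires by at most one. Indeed, it commutes with $Z_w$, so $c'(w)=2$ implies $Z\in V(w)$.

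**A merge between components does not raise the total.** Components here refer to the graph of the CZ gates applied so far. Suppose that the merge discards $u$ and keeps $w$, and that these wires lie in different components. Then

$$\mathcal G=\mathcal G^u\otimes\mathcal G^w,\qquad\mathcal K=\mathcal K^u\otimes\mathcal K^w,$$

where the second factor includes all components other than that of $u$.

Choose $s\in\{0,1\}$ and a nonzero vector $\xi\in\langle s|_u\mathcal G^u$. Then $\mathcal G'\supseteq\xi\otimes Z_w^s\mathcal G^w$ and $\mathcal K'\supseteq\xi\otimes Z_w^s\mathcal K^w$. Hence $O\in V'(w)$ implies $Z^sOZ^s\in V(w)$, and $c'(w)\le c(w)$.

**The first CZ of a data wire.** Call a data wire $x$ *fresh* before its first CZ, and let $w$ be its partner in that gate. The wire $x$ is in a pure state $\varphi=\varphi_0|0\rangle+\varphi_1|1\rangle$ if $y_x=0$, and in the orthogonal state $\varphi^\perp$ otherwise. With a circle marking the spaces of the other wires,

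$$\mathcal G=\varphi\otimes\mathcal G^\circ,\qquad\mathcal F=\mathbb C^2\otimes\mathcal F^\circ+\varphi^\perp\otimes\mathcal G^\circ,\qquad\mathcal K=\mathbb C^2\otimes\mathcal K^\circ .$$

There are three cases.

*The gate is a fork.* Choose $s$ with $\varphi_s\ne0$. The space $\mathcal K'$ contains $|s\rangle\otimes Z_w^s\mathcal K^\circ$. For $O\in V'(w)$, $g\in\mathcal G^\circ$ and $\kappa\in\mathcal K^\circ$, we obtain

$$\overline{\varphi_s}\,\langle g|Z^sOZ^s|\kappa\rangle=0.$$

Thus $c'(w)\le c(w)$. Together with rule 3, a fork with $j$ fresh data wires raises the total by at most $2-j$.

*The gate is a merge that discards $x$.* Suppose that both amplitudes of $\varphi$ were nonzero. Then $y=0$ and $y=e_x$ would leave the same support $\mathcal G^\circ+Z_w\mathcal G^\circ$, which is impossible. So $\varphi$ is a basis state. Up to a $Z$ gate on $w$, we may take $\varphi=|0\rangle$. Then

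$$\mathcal G'=\mathcal G^\circ,\qquad\mathcal F'\supseteq Z_w\mathcal K^\circ,\qquad\mathcal K'=\mathcal K^\circ+Z_w\mathcal K^\circ .$$

Orthogonality gives $Z\in V(w)$, so $c(w)\ge1$. Also, $O\in V'(w)$ exactly when both $O$ and $OZ$ lie in $V(w)$. In particular $Z\notin V'(w)$, so $c'(w)\le1$.

Suppose that $V'(w)$ contains a reflection $O$. For a unit vector $g\in\mathcal G^\circ$ we have $\langle g|OZ|g\rangle=0$. The real part of this number is the coefficient of $Z$ in $O$, so that coefficient vanishes. Then $Z$, $O$ and $OZ$ span all traceless operators, and $c(w)=2$. In every case $c'(w)\le c(w)-1$.

*The gate is a merge that discards $w$.* If $\varphi$ were a basis state, the gate would act on each input only as a unitary on the discarded wire. It could be deleted, contrary to minimality. Hence $\langle\varphi|Z|\varphi^\perp\rangle\ne0$.

Write $\mathcal G_s=\langle s|_w\mathcal G^\circ$, and define $\mathcal F_s$ and $\mathcal K_s$ in the same way. Then

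$$\mathcal G'=\sum_sZ^s\varphi\otimes\mathcal G_s,\qquad\mathcal F'=\sum_s\big(\mathbb C^2\otimes\mathcal F_s+Z^s\varphi^\perp\otimes\mathcal G_s\big).$$

Their orthogonality implies $\mathcal G_s\perp\mathcal F_{s'}$ for all $s,s'$, and also $\mathcal G_0\perp\mathcal G_1$. Therefore $\mathcal G_0\perp\mathcal K_1$ and $\mathcal G_1\perp\mathcal K_0$. This gives $X\in V(w)$, so the discarded wire had capacity at least one.

Moreover, $\mathcal K'=\mathbb C^2\otimes(\mathcal K_0+\mathcal K_1)$ is preserved by every unitary on $x$. Thus $c'(x)=0$.

In both merge cases the total drops by at least one. Both require $c(w)\ge1$, so a merge never joins two fresh data wires.

**Counting.** Let $d$ data wires have a fork as their first CZ. The total capacity changes as follows.

- The other $n-d$ data wires enter through distinct merges, which lower it by at least $n-d$.
- The forks raise it by at most $2f-d$.
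- Exactly $n+a-1$ gates join different components, so $f$ gates act within a component. By rules 2 and 3, the merges among these raise it by at most $f$.
- The remaining merges do not raise it.

The total is nonnegative at the end, so

$$0\le a-(n-d)+(2f-d)+f=a+3f-n.$$

This proves (2). The CZ count is $n-1+a+f\ge\frac43n-1$. ∎
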